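\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Improved Cheeger's Inequality:\\ A Short Proof through Trigonometric Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda_k$ denote the $k$-th smallest eigenvalue of the normalized Laplacian of a weighted undirected graph. Kwok, Lau, Lee, Oveis Gharan and Trevisan showed that, for every $k\ge2$, spectral partitioning finds a set of conductance
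\[ O(k)\frac{\lambda_2}{\sqrt{\lambda_k}}. \]
We give a one-page proof of their theorem. It tests $\lambda_k$ on a single function, a combination of $k$ sine waves composed with the second eigenfunction. The tools are the eigenvalue equation, a dimension count and the Cauchy--Schwarz inequality. No step approximation, disjointly supported functions or induction are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the quality of the cut obtained from the second eigenfunction of a graph. In the introduction we give the definitions for an unweighted $d$-regular graph $G=(V,E)$ on $n$ vertices. All theorems are proved for general weighted graphs, in the notation of Section~\ref{s:prelim}. The \emph{conductance} of a vertex set, and that of the graph, are
\[ \phi(S)=\frac{|E(S,\overline S)|}{d\min\{|S|,|\overline S|\}}
\qquad\text{and}\qquad
\phi(G)=\min_{\emptyset\ne S\subsetneq V}\phi(S). \]
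Write $A$ for the adjacency matrix, and $0=\lambda_1\le\dots\le\lambda_n\le2$ for the spectrum of the normalized Laplacian $\cL=I-A/d$. Cheeger's inequality \cite{Che70,AM85,Alo86} places $\phi(G)$ between $\lambda_2/2$ and $\sqrt{2\lambda_2}$. Kwok, Lau, Lee, Oveis Gharan and Trevisan found that a large higher eigenvalue forces $\phi(G)$ toward the lower end of this range.

\begin{theorem}[\cite{KLLOT13}]\label{t:cheeger}
If $G$ is an undirected graph, $2\le k\le n$ and $\lambda_k>0$, then
\[ \phi(G)=O(k)\frac{\lambda_2}{\sqrt{\lambda_k}}. \]
\end{theorem}

They also observed that cycles attain this bound up to a constant factor. Our contribution is a simpler proof.

\subsection{The Spectral Partitioning Algorithm}

The spectral partitioning algorithm computes a second eigenfunction $f$ and outputs the best of the threshold sets $\{v:f(v)\ge t\}$. We write $\phi(f)$ for the conductance of its output. Since $\phi(G)\le\phi(f)$, Theorem~\ref{t:cheeger} follows from the main theorem of \cite{KLLOT13}, which we prove in the following form.

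\begin{theorem}\label{t:main}
Let $f$ be a second eigenfunction of an undirected graph $G$. If $2\le k\le n$ and $\lambda_k>0$, then
\[ \phi(f)\le 8\sqrt2\,\pi k\,\frac{\lambda_2}{\sqrt{\lambda_k}}. \]
\end{theorem}

The proof is in Section~\ref{s:proof}. The argument of \cite{KLLOT13} also applies to non-negative functions that are not eigenfunctions, and it has the smaller constant $10\sqrt2$. Section~\ref{s:extensions}, which is not needed for Theorem~\ref{t:main}, addresses both points. A few more lines extend our proof to such functions, and a separate argument using the Borsuk--Ulam theorem gives the constant $4\sqrt2$. We do not revisit the results of \cite{KLLOT13} on multiway partitioning, balanced separators and maximum cut.

\subsection{Related Work}

\emph{Proofs of the Improved Cheeger's Inequality:}
The simplest earlier proof that we know is the first one in \cite{KLLOT13}. It passes to the positive part of $f$ and approximates it by a step function, whose $2k+1$ thresholds are chosen greedily. The greedy procedure is shown to succeed by contradiction, using an averaging argument and a bound on $\lambda_k$ by disjointly supported functions. The step function then defines a distribution on thresholds, for which the expected cut and the expected volume are estimated separately. Liu \cite{Liu14} carried this proof over to weighted manifolds. The second proof in \cite{KLLOT13} divides every dyadic range of values into heavy and light subintervals, and builds well separated regions from the heavy ones. Kwok, Lau and Lee \cite{KLL17} proved an analogous inequality for $k$-way expansion, by induction along a sequence of threshold sets. They note that this leads to Theorem~\ref{t:cheeger} through graph powering \cite{KL14}.

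\medskip\noindent
\emph{Ingredients Taken from Earlier Work:}
The test functions of \cite{KLLOT13} are also functions of $f$. Our bound \eqref{e:edge} on a single edge is the counterpart of their Claim~3.4, and their Lemma~2.6 also applies Cauchy--Schwarz to the edges that cross an interval. The flow identity \eqref{e:flow} is the starting point of the drop lemma of \cite{KLL17}, whose approach goes back to Lov\'asz and Kannan \cite{LK99}. Schild \cite{Sch18} and Miller, Walkington and Wang \cite{MWW18} estimate $\lambda_2$ by the effective conductance between two sets, and Schild takes these to be level sets at heights $q/2$ and $q$. Lemma~\ref{l:window} is a pointwise statement of the same kind.

\medskip\noindent
\emph{Comparison with One-Dimensional Problems:}
Bounding eigenvalues from above by those of a problem on an interval is a familiar technique on manifolds; see Benson \cite{Ben13}. It is also standard to regard the edges of a graph as intervals \cite{FT04}. To our knowledge, the comparison in Proposition~\ref{p:sine} and the resulting proof of Theorem~\ref{t:main} are new.

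\subsection{Proof Overview}

Place each vertex $v$ at the point $f(v)$ of the real line, so that edges become intervals. The \emph{cut} at a point is the total weight of the edges passing over it. The \emph{flow} at that point is the same sum, with each weight multiplied by the length of the edge.

Consider first a path of $N$ edges, laid out evenly on an interval of length one. The cut is $B=1$ and the flow is $J=1/N$ throughout the interval. The first $k$ sine waves show that $\lambda_k=O(k^2/N^2)$, that is,
\[ \lambda_k=O(k^2J^2/B^2). \]
Proposition~\ref{p:sine} says that the same waves give the same bound in every graph, provided that the cut is at least $B$ and the flow is at most $J$ on some interval of length one.

It remains to find such an interval. For an eigenfunction, the flow at $t$ equals $\lambda_2$ times the degree-weighted sum of the values of $f$ above $t$. Lemma~\ref{l:window} deduces that, after rescaling $f$, the interval $[1,2]$ works with $J/B=8\lambda_2/\phi(f)$. Substituting this ratio gives Theorem~\ref{t:main}.

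\section{Preliminaries}\label{s:prelim}

From now on $G=(V,E,w)$ is a finite undirected graph with positive edge weights and no isolated vertices. The degree of a vertex is $w(v):=\sum_{u\sim v}w(u,v)$, and the volume of a set is $\vol(S):=\sum_{v\in S}w(v)$. For $\emptyset\ne S\subsetneq V$, let
\[ \phi(S):=\frac{w(E(S,\overline S))}{\min\{\vol(S),\vol(\overline S)\}}. \]
The \emph{threshold sets} of a non-constant function $f:V\to\R$ are $V_f(t):=\{v:f(v)\ge t\}$, and we abbreviate $\vol(V_f(t))$ to $\vol(t)$. Let $\phi(f)$ be the least conductance of a threshold set other than $\emptyset$ and $V$. Multiplying $f$ by a non-zero real number preserves the threshold sets up to complementation, so it preserves $\phi(f)$.

\subsection{Spectral Theory of the Weighted Laplacian}

Let $\langle f,g\rangle_w:=\sum_v w(v)f(v)g(v)$, with norm $\norm{\cdot}_w$. The \emph{energy} and the \emph{Rayleigh quotient} of $g$ are
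\[ \cE(g):=\sum_{\{u,v\}\in E}w(u,v)\,(g(u)-g(v))^2
\qquad\text{and}\qquad \cR(g):=\cE(g)/\norm{g}_w^2. \]
With $A$ the weighted adjacency matrix and $D$ the diagonal matrix of degrees, the normalized Laplacian is $\cL=I-D^{-1/2}AD^{-1/2}$. Its eigenvalues are $0=\lambda_1\le\dots\le\lambda_n\le2$. Applying $D^{-1/2}$ to an orthonormal eigenbasis gives \emph{eigenfunctions} $f_1,\dots,f_n$, where we take $f_1$ to be constant. They are orthonormal for $\langle\cdot,\cdot\rangle_w$ and satisfy
\begin{equation}\label{e:eigen}
\sum_{u\sim v}w(u,v)\,(f_i(v)-f_i(u))=\lambda_i\,w(v)f_i(v)\qquad\text{for all }v\in V.
\end{equation}
A \emph{second eigenfunction} is any choice of $f_2$. It takes both signs, being orthogonal to the constants. Expanding a function $g$ in this basis shows that
\begin{equation}\label{e:variational}
\lambda_k\norm{g}_w^2\le\cE(g)\qquad\text{whenever }\langle g,f_1\rangle_w=\dots=\langle g,f_{k-1}\rangle_w=0.
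\end{equation}
We fix $k$ with $2\le k\le n$ and $\lambda_k>0$.

\subsection{Cut and Flow at a Threshold}

Fix $f:V\to\R$. To an edge $e=\{u,v\}$ with $f(u)<f(v)$ we attach the interval $I_e:=(f(u),f(v)]$, of length $\ell_e:=f(v)-f(u)$. Edges whose endpoints have equal values are omitted from all sums over $e$. An edge leaves $V_f(t)$ exactly when $t\in I_e$. Define
\[ \cut(t):=\sum_{e:\,t\in I_e}w(e)
\qquad\text{and}\qquad
\flow(t):=\sum_{e:\,t\in I_e}w(e)\,\ell_e. \]

\section{Analysis of Spectral Partitioning}\label{s:proof}

We first find an interval on which the cut is large and the flow is small, and then use it to bound $\lambda_k$.

\subsection{Finding an Interval with Large Cut and Small Flow}

\begin{lemma}\label{l:window}
Every second eigenfunction has a non-zero multiple $f$ such that, for some $m>0$ and all $t\in[1,2]$,
\[ \cut(t)\ge\phi(f)\,m\qquad\text{and}\qquad\flow(t)\le8\lambda_2\,m. \]
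\end{lemma}

\begin{proof}
Choose the sign of $f$ so that $\{v:f(v)>0\}$ has at most half of the total volume. The maximum of $t^2\vol(t)$ over $t>0$ is attained, at one of the positive values of $f$. Scale $f$ so that it is attained at $t=2$, and let $m:=\vol(2)>0$. Then $\vol(s)\le4m/s^2$ for all $s>0$.

Let $t\in[1,2]$. The bound on the cut holds because $m\le\vol(t)\le\vol(V)/2$. For the flow, sum \eqref{e:eigen} over $v\in V_f(t)$. The edges inside $V_f(t)$ cancel, which leaves
\begin{equation}\label{e:flow}
\flow(t)=\lambda_2\sum_{v\in V_f(t)}w(v)f(v).
\end{equation}
The sum on the right is at most
\[ \sum_{v\in V_f(1)}w(v)f(v)=\vol(1)+\int_1^\infty\vol(s)\,ds\le4m+4m.\qedhere \]
\end{proof}

\subsection{Upper Bounding \texorpdfstring{$\lambda_k$}{the k-th Eigenvalue} Using Sine Waves}

\begin{proposition}\label{p:sine}
Let $f:V\to\R$ and $B,J\ge0$. If $\cut(t)\ge B$ and $\flow(t)\le J$ for all $t\in[1,2]$, then
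\[ B\le\sqrt2\,\pi k\,\frac{J}{\sqrt{\lambda_k}}. \]
\end{proposition}

\begin{proof}
Let $F(t):=\sum_{j=1}^kc_j\sin(j\pi t)$ on $[1,2]$ and $F(t):=0$ elsewhere. This function is continuous and piecewise smooth. Put $g(v):=F(f(v))$. Orthogonality of $g$ to $f_1,\dots,f_{k-1}$ is a system of $k-1$ homogeneous linear equations in $c_1,\dots,c_k$, so it has a non-zero solution. Take one with $\sum_jc_j^2=2$. (It does not matter if $g=0$.) The sines are mutually orthogonal on $[1,2]$, and so are their derivatives. Hence
\[ \int F^2=1\qquad\text{and}\qquad\int(F')^2\le\pi^2k^2. \]

\emph{Using the flow.} For $e=\{u,v\}$ let $\delta_e:=\int_{I_e}|F'|$, which is at least $|g(u)-g(v)|$. By \eqref{e:variational} and Cauchy--Schwarz,
\begin{equation}\label{e:energy}
\lambda_k\norm{g}_w^2\le\sum_ew(e)\,\delta_e^2\le\sum_ew(e)\,\ell_e\int_{I_e}(F')^2=\int_1^2\flow(t)\,F'(t)^2\,dt\le\pi^2k^2J.
\end{equation}

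\emph{Using the cut.} For $t\in I_e$, comparing $F(t)$ with the values of $F$ at the two ends of $I_e$ gives
\begin{equation}\label{e:edge}
2|F(t)|\le|g(u)|+|g(v)|+\delta_e.
\end{equation}
Since $(a+b+c)^2\le(1+1+2)(a^2+b^2+c^2/2)$, it follows that $F^2\le g(u)^2+g(v)^2+\delta_e^2/2$ on $I_e$. Next, for $t\in[1,2]$, Cauchy--Schwarz gives
\[ B^2\le\cut(t)^2\le\flow(t)\sum_{e:\,t\in I_e}\frac{w(e)}{\ell_e}\le J\sum_{e:\,t\in I_e}\frac{w(e)}{\ell_e}. \]
Multiply this by $F(t)^2$ and integrate. Using the bound on $F^2$ and then \eqref{e:energy}, we get
\[ B^2\le J\sum_e\frac{w(e)}{\ell_e}\int_{I_e}F^2
\le J\Big(\norm{g}_w^2+\frac12\sum_ew(e)\,\delta_e^2\Big)
\le\pi^2k^2J^2\Big(\frac1{\lambda_k}+\frac12\Big). \]
The last factor is at most $2/\lambda_k$, because $\lambda_k\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Scale $f$ as in Lemma~\ref{l:window}. Apply Proposition~\ref{p:sine} with $B=\phi(f)\,m$ and $J=8\lambda_2m$, and divide by $m$.
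\end{proof}

\section{Extensions and Connections}\label{s:extensions}

This section treats functions that are not eigenfunctions (Section~\ref{s:general}) and the value of the constant (Section~\ref{s:constant}). Call a function \emph{admissible} if it is non-negative, is not identically zero, and has support of volume at most $\vol(V)/2$.

\subsection{Functions of Small Rayleigh Quotient}\label{s:general}

The eigenvalue equation for $f$ entered the proof only through \eqref{e:flow}. We can arrange this identity for any admissible function by optimizing the gaps between its values.

\begin{corollary}\label{c:general}
Every admissible function $h$ satisfies $\phi(h)\le8\sqrt2\,\pi k\,\cR(h)/\sqrt{\lambda_k}$.
\end{corollary}

\begin{proof}
Let $S_1\subsetneq\dots\subsetneq S_r=\supp(h)$ be the non-empty sets $V_h(t)$ with $t>0$. The closed cone $\{\sum_ia_i\mathbf 1_{S_i}:a_i\ge0\}$ contains $h$. By compactness and scale invariance, some $f=\sum_ia_i\mathbf 1_{S_i}$ minimizes $\cR$ over the non-zero points of this cone. The non-empty sets $V_f(t)$ with $t>0$ are the $S_i$ with $a_i>0$. Thus $f$ is admissible, $\phi(h)\le\phi(f)$ and $\cR(f)\le\cR(h)$.

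For each such set $S_i=V_f(t)$, minimality gives $\partial\cR/\partial a_i=0$, which reads
\[ \flow(t)=\cR(f)\sum_{v\in V_f(t)}w(v)f(v). \]
This is \eqref{e:flow} with $\cR(f)$ in place of $\lambda_2$. So the proof of Lemma~\ref{l:window} applies to $f$ with the same replacement, and Proposition~\ref{p:sine} gives $\phi(f)\le8\sqrt2\,\pi k\,\cR(f)/\sqrt{\lambda_k}$.
\end{proof}

\subsection{A Smaller Constant}\label{s:constant}

Making a single function of $f$ orthogonal to $f_1,\dots,f_{k-1}$ can also replace the step approximation in the first proof of \cite{KLLOT13}. This improves the constant, at the cost of a topological tool. The Borsuk--Ulam theorem \cite[Theorem~2.1.1]{Mat03} states that every continuous odd map from the unit sphere of $\R^k$ to $\R^{k-1}$ has a zero. We apply it as in the proof of the Hobby--Rice theorem \cite{HR65,Pin76}; see \cite{Fun16} for a related use of topology in eigenvalue bounds. The second half of the proof below is the rounding argument of \cite[Proposition~3.2]{KLLOT13}.

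\begin{proposition}\label{p:fold}
Every admissible function $f$ satisfies $\phi(f)\le4\sqrt2\,k\,\cR(f)/\sqrt{\lambda_k}$.
\end{proposition}

\begin{proof}
Let $M:=\max_vf(v)$. For a unit vector $x\in\R^k$, divide $[0,M]$ into consecutive intervals of lengths $Mx_1^2,\dots,Mx_k^2$. Let $F_x$ be the continuous function with $F_x(0)=0$ and slope $\sign(x_i)$ on the $i$-th interval. The map $x\mapsto(\langle F_x\circ f,f_i\rangle_w)_{i<k}$ is odd. It is also continuous, because a slope changes only when its interval has length zero. Let $x$ be a zero of this map, and put $F:=F_x$ and $g:=F\circ f$. As $F$ is $1$-Lipschitz, \eqref{e:variational} gives $\lambda_k\norm{g}_w^2\le\cE(g)\le\cE(f)$.

On an interval of length $a$ where $F$ is linear, the integral of $|F|$ is at least $a^2/4$. For $0\le y\le M$, the interval $[0,y]$ consists of at most $k$ such pieces, so $\int_0^y|F|\ge y^2/(4k)$ by Cauchy--Schwarz. Apply this with $y=f(v)$ and sum with weights $w(v)$. Since $\phi(f)\vol(t)\le\cut(t)$ for $t>0$, we get
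\[ \frac{\phi(f)\norm{f}_w^2}{4k}\le\phi(f)\int_0^M|F(t)|\vol(t)\,dt\le\int_0^M|F(t)|\cut(t)\,dt=\sum_ew(e)\int_{I_e}|F|. \]
Inequality \eqref{e:edge} holds here with $\delta_e=\ell_e$. By Cauchy--Schwarz and $\lambda_k\le2$, the last sum is therefore at most
\[ \frac12\sum_{e=\{u,v\}}w(e)\,\ell_e\big(|g(u)|+|g(v)|+\ell_e\big)
\le\sqrt{\frac{\cE(f)}2}\,\norm{g}_w+\frac{\cE(f)}2\le\frac{\sqrt2\,\cE(f)}{\sqrt{\lambda_k}}.\qedhere \]
\end{proof}

Finally, let $f$ be a second eigenfunction, with its sign chosen so that $f_+:=\max\{f,0\}$ is admissible. The identity \eqref{e:flow} holds for every $t$, and integrating it gives $\cE(f_+)\le\int_0^\infty\flow(t)\,dt=\lambda_2\norm{f_+}_w^2$. Since $\phi(f)\le\phi(f_+)$, Theorem~\ref{t:main} also holds with the constant $4\sqrt2$.

\end{document}
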